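\documentclass[12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\ipc}{\mathrm{ipc}}
\newcommand{\ifp}{\mathrm{ifp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dim}{\mathcal{D}^{\mathrm{im}}}
\newcommand{\Dperf}{\mathcal{D}^{\mathrm{perf}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
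\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title{Immaculate Complexes and Prime Avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Goodbody's theorem that the immaculate complexes over a
locally Noetherian scheme detect regularity and dimension. The main step bounds
all Bass numbers of the cohomology of such a complex at once, using one element
of each local ring chosen by prime avoidance. As an application we show that the
invariance of regularity under equivalences of immaculate complexes does not
require enhancements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Geometric conditions on a scheme often translate into bounds on the number of
cones needed to build complexes from given generators. The best known results of
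this kind concern perfect complexes \cite{Rou08}. Goodbody \cite{Goo26} recently
found a counterpart for injectives. He calls a complex of quasicoherent sheaves
on $X$ immaculate if, up to quasi-isomorphism, it is bounded and each term is a
finite sum of indecomposable injectives. These complexes form a category
$\Dim(X)$, generated by the set $\inj$ of indecomposable injectives.

The purpose of this article is to give a simpler proof of his main theorem,
\cite[Theorem 7.9]{Goo26}, which contains Theorems 1.1, 1.2 and 1.7 of that
paper. The notation is recalled in Section \ref{bass}.

\begin{theorem}[Goodbody; Theorem \ref{main}]\label{intromain}
For every locally Noetherian scheme $X$ and $n\geq 0$ the following hold.
\begin{enumerate}
\item $\D_{\ipc}(X)=\D^+_{\ifp}(X)$ and $\D^b_{\ipc}(X)=\D^b_{\ifp}(X)$, and
both categories inherit the standard $t$-structure.
\item $\Dim(X)=\thick_n(\inj)$ exactly when $X$ is regular with $\dim X\leq n$.
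\item Regularity of $X$ is equivalent to the equality $\Dim(X)=\D^b_{\ifp}(X)$,
and also to $\Dim(X)$ inheriting the standard $t$-structure.
\end{enumerate}
\end{theorem}

The difficulty is to show that the cohomology sheaves of an immaculate complex
are again resolved by \emph{finite} sums of indecomposable injectives. The only
earlier proof we know is the one in \cite{Goo26}. It treats the injective hull
of a cokernel, using three lemmas followed by an induction on heights of points.
The outcome is then fed into a general theory for Grothendieck categories, which
relies on an appendix proving that the relevant subcategories are thick.

We instead show directly that the Bass numbers of the cohomology are finite
(Proposition \ref{key}). Only finitely many points occur in an immaculate
complex. So in each local ring, a single element of the maximal ideal acts
invertibly on the complex modulo an Artinian subcomplex, and this is all that is
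needed. The argument is one paragraph, involves no induction, and controls the
whole injective resolution. Bass numbers also make thickness immediate, so the
general theory and the appendix can be dispensed with. We make no claim about
the results of \cite{Goo26} on arbitrary Grothendieck categories.

Proposition \ref{key} has several antecedents. For affine $X$, its vanishing
part says that finite sets of primes are coherent in the sense of Krause
\cite{Kra08}, who used prime avoidance to prove coherence in dimension one.
That part is also contained in \cite[Lemmas 7.4 and 7.5]{Goo26}, where it is
obtained by semilocalising. Deducing finiteness of Ext modules from the action
of one element is a familiar device in local cohomology; see \cite{Mel05} and
\cite{DV08}. Our contribution is to use it here, where it gives finiteness and
vanishing together. The two bounds on generation time in Section
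\ref{regularity} use the standard tools, Adams resolutions and the coghost lemma
\cite{Kel65,Chr98,KK06}, as does \cite{Goo26}. We prove both bounds in full.

The same lemmas give the following statement. It is \cite[Theorem 10.4]{Goo26}
without the hypothesis that the equivalence lifts to DG-categories.

\begin{theorem}[Theorem \ref{invariance}]
Let $X$ and $Y$ be locally Noetherian schemes with $\Dim(X)\simeq\Dim(Y)$ as
triangulated categories. If one of them is regular, then both are, and
$\dim X=\dim Y$.
\end{theorem}

Section \ref{bass} collects definitions and classical facts. Section
\ref{finiteness} contains the prime avoidance argument and Section
\ref{regularity} completes the proof of Theorem \ref{intromain}. Section
\ref{equivalences} treats equivalences. No result of \cite{Goo26} is used in
the proofs.

\section{Injectives and Bass Numbers}\label{bass}

Throughout, $X$ is a locally Noetherian scheme, sheaves are quasicoherent, and
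$\D(X)=\D(\QCoh(X))$. We write $\tau$ for smart truncations and $\sigma$ for
brutal ones. For $x\in X$, let $E_x$ be the injective hull of the residue field
$k(x)$ over $\OO_{X,x}$. Pushing $k(x)\subseteq E_x$ forward along
$\Spec\OO_{X,x}\to X$ gives sheaves $k(x)\subseteq E(x)$. The first is the
constant sheaf with value $k(x)$ on $\overline{\{x\}}$. We use the following
classical facts.

\begin{enumerate}
\item[(F1)] The injectives of $\QCoh(X)$ are the direct sums of the sheaves
$E(y)$, and the $E(y)$ are the indecomposable ones. The stalk $E(y)_x$ is the
injective hull of $\OO_{X,x}/\p$ if $y$ is the image of
$\p\in\Spec\OO_{X,x}$, and is zero if $y$ does not specialise to $x$
\cite[II.7]{Har66}.

\item[(F2)] Over a Noetherian local ring $(R,\m,k)$, the module $E_R(k)$ is
Artinian and $\m$-power torsion, with socle $k$. An element outside a prime $\p$
acts bijectively on $E_R(R/\p)$ \cite{Mat58}, \cite[\S 18]{Mat86}.

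\item[(F3)] Such a ring is regular of dimension at most $n$ if and only if
$\Ext_R^{n+1}(k,k)=0$. In that case its global dimension is at most $n$
\cite[\S 19]{Mat86}.

\item[(F4)] Every $M\in\D^+(X)$ has a minimal resolution, that is, a bounded
below injective resolution $I$ with $\ker d^i$ essential in $I^i$ for all $i$
\cite[Appendix B]{Kra05}.
\end{enumerate}

For $\PP\subseteq X$, let $\add(\PP)$ be the category of finite direct sums of
sheaves $E(y)$ with $y\in\PP$. The next definitions are those of \cite{Goo26}.

\begin{defn}\
\begin{enumerate}
\item $\Dim(X)$ and $\D_{\ipc}(X)$ consist of the objects of $\D(X)$ isomorphic
to a bounded, respectively bounded below, complex over $\add(X)$. The objects of
$\D_{\ipc}(X)$ with bounded cohomology form $\D^b_{\ipc}(X)$.

\item A sheaf is $\inj$-finitely presented if it is the kernel of a map in
$\add(X)$. The objects of $\D^+(X)$ and $\D^b(X)$ whose cohomology sheaves all
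have this property form $\D^+_{\ifp}(X)$ and $\D^b_{\ifp}(X)$.

\item For a set $S$ of objects, $\thick_0(S)$ consists of the finite sums of
shifts of their summands. For $r\geq1$, $\thick_r(S)$ consists of the summands
of objects $N$ admitting a triangle $N'\to N\to N''$ with
$N'\in\thick_{r-1}(S)$ and $N''\in\thick_0(S)$.
\end{enumerate}
\end{defn}

The Bass numbers of $M\in\D^+(X)$ are
\[
\mu^i(x,M)=\dim_{k(x)}\Ext^i_{\OO_{X,x}}(k(x),M_x),\qquad
\mu^i(M)=\sum_{x\in X}\mu^i(x,M).
\]
Put $S_x=\Hom_{\OO_{X,x}}(k(x),(-)_x)$. By (F1) and (F2), the dimension of
$S_x(J)$ is the number of copies of $E(x)$ in an injective sheaf $J$. If $I$ is
a bounded below injective resolution of $M$, then $I_x$ is one of $M_x$, so
$H^i(S_x(I))=\Ext^i_{\OO_{X,x}}(k(x),M_x)$. The following goes back to Bass
\cite{Bas63}.

\begin{lemma}\label{basslemma}
If $I$ is a minimal resolution of $M\in\D^+(X)$, then $S_x(I)$ has zero
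differential, and so $I^i$ contains exactly $\mu^i(x,M)$ copies of $E(x)$.
Consequently
\[
M\in\D_{\ipc}(X)\iff \mu^i(M)<\infty\text{ for all }i,\qquad
M\in\Dim(X)\iff\sum_i\mu^i(M)<\infty,
\]
and both subcategories are thick.
\end{lemma}

\begin{proof}
A non-zero $s\in S_x(I^i)$ spans a line in the socle of the summands $E_x$ of
$I^i_x$. This line gives a subsheaf $k(x)\subseteq I^i$, which meets $\ker d^i$
by minimality. Non-zero sections of $k(x)$ have non-zero germs at $x$, so the
line lies in $(\ker d^i)_x$ and $d^is=0$.

Any other bounded below injective resolution has at least $\mu^i(x,M)$ copies
of $E(x)$ in degree $i$, which gives the two criteria. Thickness follows, since
Bass numbers are additive on direct sums and subadditive on triangles.
\end{proof}

\section{Finiteness via Prime Avoidance}\label{finiteness}

In this section we prove the finiteness statement on which everything else rests.

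\begin{prop}\label{key}
Let $\PP\subseteq X$ be finite, let $C$ be a complex over $\add(\PP)$ and let
$H=H^i(C)$. Then $\mu^j(x,H)$ is finite for all $j$ and $x$, and is zero when
$x\notin\PP$. Equivalently, the minimal resolution of $H$ is a complex over
$\add(\PP)$.
\end{prop}

\begin{proof}
Let $(R,\m,k)$ be the local ring at $x$. By (F1), the terms of $C_x$ are finite
sums of copies of $E_R(k)$ and of modules $E_R(R/\p)$, with $\p$ in a fixed
finite set of non-maximal primes. By prime avoidance, some $t\in\m$ lies in none
of these primes. Let $T\subseteq C_x$ be the $\m$-power torsion subcomplex. By
(F2) it consists of the summands $E_R(k)$, so its terms are Artinian and $t$
acts bijectively on $C_x/T$. The exact sequence
\[
H^i(T)\longrightarrow H_x\xrightarrow{\ u\ }H^i(C_x/T)\longrightarrow H^{i+1}(T)
\]
shows that $\ker u$ and $\coker u$ are Artinian. Moreover
$\Ext_R^*(k,H^i(C_x/T))=0$, because $t$ acts on it both bijectively and as zero.
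Hence $\Ext^j_R(k,\im u)\cong\Ext^{j-1}_R(k,\coker u)$, and there is an exact
sequence
\[
\Ext^j_R(k,\ker u)\longrightarrow\Ext^j_R(k,H_x)\longrightarrow
\Ext^{j-1}_R(k,\coker u).
\]
For Artinian $A$, each $\Ext^l_R(k,A)$ is a subquotient of a finite sum of
copies of $A$, so it is an Artinian $k$-vector space. Thus the outer terms are
finite-dimensional. If $x\notin\PP$, then $T=0$ and they vanish. The last
assertion follows from Lemma \ref{basslemma}.
\end{proof}

\begin{cor}\label{ifp}
The following conditions on a sheaf $H$ are equivalent.
\begin{enumerate}
\item[(a)] $H$ is $\inj$-finitely presented.
\item[(b)] $H$ is a cohomology sheaf of a complex over $\add(X)$.
\item[(c)] The minimal resolution of $H$ is a complex over $\add(\PP)$ for some
finite $\PP$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (c) implies (a) and (a) implies (b). A cohomology sheaf depends on only
three terms of a complex, so (b) implies (c) by Proposition \ref{key}.
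\end{proof}

\begin{remark}
The cokernel of a map in $\add(X)$ satisfies (b), so its injective hull lies in
$\add(X)$. This is the $\inj$-coherence of $\QCoh(X)$ established in
\cite[Theorem 7.2]{Goo26}.
\end{remark}

\section{Regularity and Strong Generation}\label{regularity}

We now bound generation time from above and from below, and deduce the main
theorem.

\begin{lemma}\label{upper}
Let $\PP\subseteq X$, and suppose $\OO_{X,x}$ is regular of dimension at most
$n$ for all $x\in\PP$. Then every bounded complex $C$ over $\add(\PP)$ lies in
$\thick_n(E(x)\mid x\in\PP)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{key} to the finitely many points occurring in $C$. It
shows that the injective hull $J^i$ of $H^i(C)$ lies in $\add(\PP)$. Together
with (F3) and Lemma \ref{basslemma}, it also shows that $H^i(C)$ has injective
dimension at most $n$. It therefore suffices to prove, by induction on $r$, that
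$C\in\thick_r(E(x)\mid x\in\PP)$ if all $H^i(C)$ have injective dimension at
most $r$.

Extending each inclusion $H^i(C)\to J^i$ to $C^i/\im d^{i-1}$ gives a chain map
$f\colon C\to J=\bigoplus_i\Sigma^{-i}J^i$ which is injective on cohomology. If
$r=0$, it is a quasi-isomorphism. Otherwise $\cone(f)$ is a bounded complex over
$\add(\PP)$ whose cohomology sheaves $J^i/H^i(C)$ have injective dimension at
most $r-1$. The triangle $\Sigma^{-1}\cone(f)\to C\to J$ completes the induction.
\end{proof}

\begin{lemma}\label{lower}
Let $I$ be the minimal resolution of $k(x)$. If
$\sigma_{\leq n+1}I\in\thick_n(\inj)$, then $\OO_{X,x}$ is regular of dimension
at most $n$.
\end{lemma}

\begin{proof}
For $j\geq0$, the subcomplex $I_j=\sigma_{\geq j}I$ has cohomology only in
degree $j$. We claim that if $N\in\thick_r(\inj)$, then every morphism
$I_j\to N$ in $\D(X)$ restricts to zero on $I_{j+r+1}$. For $r=0$ this holds
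because a morphism to a shift of an injective is determined by its effect on
cohomology. For $r\geq1$ the claim passes to summands, so we may assume there is
a triangle $N'\to N\to N''$ with $N'\in\thick_{r-1}(\inj)$ and
$N''\in\thick_0(\inj)$. The restriction to $I_{j+1}$ becomes zero in $N''$, so
it factors through $N'$, and induction applies.

It follows that the composite $I_{n+1}\to I\to\sigma_{\leq n+1}I$ is zero in
$\D(X)$. This chain map is the identity in degree $n+1$, and $S_x$ kills all the
differentials by Lemma \ref{basslemma}. So applying
$\Ext^{n+1}_{\OO_{X,x}}(k(x),(-)_x)$ to it gives the identity of
$S_x(I^{n+1})=\Ext^{n+1}_{\OO_{X,x}}(k(x),k(x))$. This group is therefore zero,
and (F3) applies.
\end{proof}

\begin{theorem}\label{main}
For every locally Noetherian scheme $X$ and $n\geq 0$ the following hold.
\begin{enumerate}
\item $\D_{\ipc}(X)=\D^+_{\ifp}(X)$ and $\D^b_{\ipc}(X)=\D^b_{\ifp}(X)$, and
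both categories inherit the standard $t$-structure.
\item $\Dim(X)=\thick_n(\inj)$ exactly when $X$ is regular with $\dim X\leq n$.
\item Regularity of $X$ is equivalent to the equality $\Dim(X)=\D^b_{\ifp}(X)$,
and also to $\Dim(X)$ inheriting the standard $t$-structure.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Corollary \ref{ifp} gives $\D_{\ipc}(X)\subseteq\D^+_{\ifp}(X)$. Conversely,
let $M\in\D^+_{\ifp}(X)$. Its cohomology sheaves lie in $\D_{\ipc}(X)$ by the
same corollary, and hence so does each $\tau_{\leq i}M$. Thus
$\mu^i(M)=\mu^i(\tau_{\leq i}M)$ is finite, and $M\in\D_{\ipc}(X)$ by Lemma
\ref{basslemma}. The bounded case follows. The categories $\D^+_{\ifp}(X)$ and
$\D^b_{\ifp}(X)$ are closed under smart truncations by definition.

For the remaining parts, note that generators $a_1,\dots,a_e$ of the maximal
ideal of $\OO_{X,x}$ give an exact sequence
\begin{equation}\label{residue}
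0\longrightarrow k(x)\longrightarrow E(x)\xrightarrow{(a_1,\dots,a_e)}E(x)^e .
\end{equation}

(2) Since $\Dim(X)$ is thick, it contains $\thick_n(\inj)$. If $X$ is regular
with $\dim X\leq n$, Lemma \ref{upper} with $\PP=X$ gives equality. Conversely,
suppose equality holds and let $x\in X$. By \eqref{residue} and Corollary
\ref{ifp}, the minimal resolution $I$ of $k(x)$ is a complex over $\add(X)$. So
$\sigma_{\leq n+1}I$ is immaculate, and Lemma \ref{lower} applies.

(3) Suppose $X$ is regular and $H$ is $\inj$-finitely presented, and take $\PP$
as in Corollary \ref{ifp}(c). By (F3) and Lemma \ref{basslemma}, the minimal
resolution of $H$ vanishes in degrees above $\max_{x\in\PP}\dim\OO_{X,x}$. So
$H$ is immaculate, and hence $\D^b_{\ifp}(X)\subseteq\Dim(X)$. The reverse
inclusion holds by (1).

If $\Dim(X)=\D^b_{\ifp}(X)$, then $\Dim(X)$ inherits the standard $t$-structure
by (1). Finally, if $\Dim(X)$ inherits the standard $t$-structure, then each
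$k(x)$ is immaculate by \eqref{residue}. So $\mu^i(x,k(x))=0$ for large $i$, and
$X$ is regular by (F3).
\end{proof}

\section{Application: Invariance under Triangle Equivalences}\label{equivalences}

This section is not needed for Theorem \ref{main}. It uses two further results
on a commutative Noetherian local ring $A$. If $\Dperf(A)=\thick_n(G)$ for a
single object $G$, then $A$ is regular (\cite[\S 7.2]{Rou08}; see also
\cite{Ste24}), and then $\dim A\leq n$ (\cite[Theorem A]{Let25}).

The argument is adapted from the comparison of dimensions in
\cite[Section 10]{Goo26}. Because Lemma \ref{upper} involves only the points of
$\PP$, it also yields regularity when $X$ has infinite dimension.

\begin{theorem}\label{invariance}
Let $F\colon\Dim(X)\to\Dim(Y)$ be a triangle equivalence, where $X$ and $Y$ are
locally Noetherian schemes. If one of them is regular, then both are, and
$\dim X=\dim Y$.
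\end{theorem}

\begin{proof}
Suppose $X$ is regular. Fix $y\in Y$ and put
$A=\End_{\OO_{Y,y}}(E_y)\cong\widehat{\OO}_{Y,y}$ \cite{Mat58}. The additive
functor $\Hom_{\OO_{Y,y}}(E_y,(-)_y)$ sends $E(y)$ to $A$ and kills the other
indecomposable injectives. As $\Dim(Y)\simeq K^b(\add(Y))$, it induces an exact
functor $L\colon\Dim(Y)\to\Dperf(A)$. Since $A$ is local, every perfect complex
is isomorphic to $L(N)$ for some bounded complex $N$ over $\add(\{y\})$.

Choose a finite $\PP\subseteq X$ such that $F^{-1}(E(y))$ is a bounded complex
over $\add(\PP)$. Put $G=\bigoplus_{x\in\PP}E(x)$ and
$n=\max_{x\in\PP}\dim\OO_{X,x}$. Taking mapping cones shows that each
$F^{-1}(N)$ is also isomorphic to a bounded complex over $\add(\PP)$, so it lies
in $\thick_n(G)$ by Lemma \ref{upper}. Therefore $\Dperf(A)=\thick_n(LF(G))$.
Hence $A$, and with it $\OO_{Y,y}$, is regular of dimension at most
$n\leq\dim X$. Thus $Y$ is regular and $\dim Y\leq\dim X$. The theorem follows
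by symmetry.
\end{proof}

\end{document}
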